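# A Complexity Dichotomy for Nash Equilibria in Two-Player Colonel Blotto Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many battlefields and payoff pieces make Nash equilibrium computation hard in two-player discrete Colonel Blotto games with monotone piecewise-constant payoffs. Pollatos and Kontogiannis proved PPAD-hardness for two battlefields with four pieces, and for polynomially many battlefields with two pieces. We prove that computing an inverse-polynomial approximate equilibrium is PPAD-complete for **two battlefields with three pieces** and for **three battlefields with two pieces**, even when pieces are counted in both players' allocations.

Both results are optimal unless PPAD is solvable in polynomial time. If there are two battlefields and one of them has two pieces, the Lemke–Howson algorithm finds an exact equilibrium in polynomially many pivots, however many pieces the other battlefield has. This classifies every vector of piece bounds.

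Our three-battlefield instances are winner-takes-all contests with nonlinear troop effectiveness and no ties. The players' values differ on a single battlefield. With one battlefield fewer, or without this disagreement, such contests can be solved in polynomial time.

## 1 Introduction

In Borel's Colonel Blotto game [Bor53], two players split fixed budgets of troops among several battlefields and collect a payoff on each. If every battlefield goes to the higher bidder and is worth the same to both players, the game is constant-sum. Its discrete version can then be solved in polynomial time [ADH+19, BDD+23].

For general-sum games with monotone piecewise-constant battlefield payoffs, Beaglehole et al. [BHK+23] showed how to compute coarse correlated equilibria efficiently. Kontogiannis et al. [KPF+25] asked whether Nash equilibria are tractable as well. Pollatos and Kontogiannis [PK26, Theorems 1.1 and 1.2] proved PPAD-completeness in two regimes. One has two battlefields with four pieces in a player's own allocation. The other has two pieces in both allocations and a growing number of battlefields. These results do not locate the boundary of tractability.

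> **Question 1:** *For exactly which numbers of battlefields and pieces is Nash equilibrium computation hard?*

Let $\mathcal B(q_1,\dots,q_k)$, where $q_1\ge\dots\ge q_k\ge1$, be the class of competitively monotone two-player games with at most $k$ battlefields in which both payoffs on battlefield $f$ have at most $q_f$ pieces. We allow $q_f=\infty$ and put $q_f=1$ for $f>k$. Our main theorem answers Question 1 completely.

**Theorem 1.1 (Dichotomy).** *If $q_2\le2$ and $q_3=1$, an exact Nash equilibrium of a game in $\mathcal B(q_1,\dots,q_k)$ can be computed in polynomial time. In every other case, computing an inverse-polynomial approximate Nash equilibrium is PPAD-complete, even if the piece bounds hold in both allocations.*

**Hardness results.** The two minimal hard classes are $\mathcal B(3,3)$ and $\mathcal B(2,2,2)$. Section 3 treats the first. It lowers four pieces to three and also bounds the pieces in the opponent's allocation. Section 4 treats the second, and lowers the number of battlefields from a polynomial to three.

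The second result holds in a much narrower model. In a *contest*, each player's bid is converted into a strength by a nondecreasing function, and the stronger player wins the battlefield. Related models include Blotto games with favoritism [VL21] and two-battlefield games with nonlinear resource constraints [MM15].

**Theorem 1.2 (Abridged version of Theorem 4.1).** *Computing an inverse-polynomial approximate Nash equilibrium is PPAD-complete for contests with three battlefields, even if the players' values differ on only one of them.*

Contests with common values are constant-sum, and contests with two battlefields lie in $\mathcal B(2,2)$. Both numbers in Theorem 1.2 are therefore optimal.

**Positive result.** The tractable side follows from a theorem about bimatrix games. A *descent* of a sequence is a position at which the next entry is strictly smaller.

**Theorem 1.3 (Abridged version of Theorem 5.1).** *If each column of $A$ and each row of $B$ has at most one descent, an exact Nash equilibrium of $(A,B)$ can be computed in polynomial time.*

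**Recent work.** Bichler and Ghosh [BG26a] proved hardness for winner-takes-all Blotto with many players, and [PK26] proved it with five. Bichler and Ghosh [BG26c] then reached two players with player-specific values and equally split ties. Their payoffs have three pieces, and their number of battlefields grows with the instance.

| Hardness result | Battlefields | Pieces | Counted in |
|---|---|---|---|
| [PK26] | 2 | 4 | own allocation |
| [PK26] | growing | 2 | both allocations |
| [BG26c] | growing | 3 | both allocations |
| Theorem 3.1 | **2** | **3** | both allocations |
| Theorem 4.1 | **3** | **2** | both allocations |

In [BG26c] bids are compared directly, without conversion, so Theorem 1.2 does not imply their theorem. Some conversion is unavoidable when the number of battlefields is fixed. Without it, an instance consists of two budgets and constantly many values, which can be rounded to logarithmically many bits. Polynomial advice could then list a solution for every instance of a given size.

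We use several known ideas. Matching pennies on blocks of actions is standard in PPAD-hardness proofs [DGP09, CDT09]. Lemma 3.2 is a variant of the two-queue layouts of graph subdivisions [DW05]. Testing an approximate equilibrium against optimal strategies of a zero-sum game also appears in [PK26, BG26c]. The count of basic variables in Section 5 is the classical one for Leontief systems [Vei68].

## 2 Preliminaries

**Notation and background.** We write $x=y\pm z$ for $|x-y|\le z$. An action is *played* if it has positive probability, and *$\varepsilon$-optimal* if it earns within $\varepsilon$ of a best response. A profile is an $\varepsilon$-Nash equilibrium ($\varepsilon$-NE) if neither player can gain more than $\varepsilon$ by deviating. It is *well-supported* ($\varepsilon$-WSNE) if every played action is $\varepsilon$-optimal.

**Theorem 2.1 ([CDT09]).** *For bimatrix games with entries in $[0,1]$:*

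*(a) computing a $1/d$-NE of a $d\times d$ game is PPAD-hard;*

*(b) an $\varepsilon$-WSNE can be computed in polynomial time from any $\varepsilon^2/8$-NE.*

**Definition 2.2 (Pure-Circuit).** An instance is a set of nodes, each the output of exactly one gate. A solution assigns $0$, $1$ or $\bot$ to each node, subject to the following rules.

- A NOR gate has two inputs and one output. The output is $1$ if both inputs are $0$, and is $0$ if some input is $1$.
- A PURIFY gate has one input and two outputs. At least one output is Boolean. If the input is Boolean, both outputs equal it.

**Theorem 2.3 ([DFHM24]).** *Pure-Circuit is PPAD-complete.*

We may assume that each node is an input of at most one gate. Otherwise, attach to the node a tree of PURIFY gates with one leaf for each use. A Boolean value at the root reaches every leaf, so a solution of the new instance restricts to a solution of the old one.

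**Colonel Blotto games.**

**Definition 2.4 (Blotto game).** There are $k$ battlefields and integer budgets $B_1,B_2$. Player $i$ chooses $k$ nonnegative integer bids with sum $B_i$. On battlefield $f$ she receives $u_f^i(s,t)\ge0$, where $s$ is her bid and $t$ is her opponent's. Her utility is the sum of these payoffs. The functions $u^i_f$ are given as rational tables.

**Definition 2.5 (Monotonicity and pieces).** A payoff $u(s,t)$ is *competitively monotone* if it is nondecreasing in $s$ and nonincreasing in $t$. It has *at most $q$ pieces* if each function $u(\cdot,t)$ changes value at most $q-1$ times. The bound holds *in both allocations* if the same is true of each $u(s,\cdot)$.

**Definition 2.6 (Contest).** On each battlefield, each player has a nonnegative value and a nondecreasing function that converts her bid into an integer *strength*. The two players' strengths are never equal. The stronger player receives her value and the other receives nothing.

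Contest payoffs are competitively monotone and have at most two pieces in both allocations.

Approximation refers to utilities normalized to $[0,1]$. Our constructions have utilities in $[0,3]$, and we divide by $3$ at the end. For fixed $k$, a Blotto game is a bimatrix game of polynomial size, so all our problems belong to PPAD.

## 3 Hardness: two battlefields and three pieces

**Theorem 3.1 (Two-battlefield hardness).** *Computing an inverse-polynomial approximate Nash equilibrium is PPAD-complete for games with two battlefields whose payoffs are competitively monotone and have at most three pieces in both allocations.*

**Proof overview.** Each battlefield payoff is a sum of two monotone indicators. One indicator on each battlefield forces the players to spread evenly over blocks of actions. The remaining two let a block read two intervals of the opponent's actions. Monotonicity requires these intervals to be ordered like their readers, so we first lay out the circuit accordingly.

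**Lemma 3.2 (Layout).** *From a Pure-Circuit instance one can construct in polynomial time a digraph with red and blue edges, a linear order on its vertices, and an owner in $\{1,2\}$ for each vertex, with the following properties.*

*(i) The two ends of each edge have different owners.*

*(ii) Each vertex has an incoming edge. It has at most one incoming and one outgoing edge of each color.*

*(iii) If $u\to v$ and $u'\to v'$ have the same color and $u<u'$, then $v<v'$.*

*(iv) Given numbers $x_v\in[0,1]$, put*
$$
D_v=\begin{cases}
2x_u-1&\text{if the only edge into $v$ is a red edge from $u$},\\
3x_w-1&\text{if the only edge into $v$ is a blue edge from $w$},\\
1-2x_u-3x_w&\text{if $v$ has a red edge from $u$ and a blue edge from $w$}.
\end{cases}
$$
*A solution of the instance can be read from any $x$ such that, for all $v$,*
$$
D_v\ge\tfrac15\ \Rightarrow\ x_v\ge\tfrac{19}{20},\qquad
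D_v\le-\tfrac15\ \Rightarrow\ x_v\le\tfrac1{20}. \tag{1}
$$

*Proof.* Put the circuit nodes in layer $0$, in any order, and number the gates $g=1,2,\dots$. Each gate has two wires, each from an input to an output. Call one wire upper and the other lower.

Replace the upper wire of gate $g$ by a path that climbs to layer $g$ on red edges and returns to layer $0$ on blue edges. Replace the lower wire by a path that descends to layer $-g$ on blue edges and returns on red edges. Each edge moves by one layer, and all internal vertices are new. Player 1 owns the even layers and player 2 the odd layers. This gives (i) and (ii).

In a layer $h\ne0$, order the vertices on outward halves of paths as their sources are ordered in layer $0$. Order the vertices on returning halves as their targets are ordered. Only the turning vertex of gate $|h|$ belongs to both lists, so they can be merged into one linear order. Then order the layers by height. The edges of one color between two consecutive layers are all outward or all returning, which proves (iii).

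For (iv), read $x_v\le1/20$ as $0$, read $x_v\ge19/20$ as $1$, and read all other values as $\bot$. By (1), a vertex with one incoming edge copies a Boolean input, and a vertex with two incoming edges obeys the NOR rule. It remains to show that a PURIFY gate with input $u$ has a Boolean output. If $x_u\le2/5$, the red successor of $u$ reads $0$. If $x_u\ge2/5$, its blue successor reads $1$. This value is copied along the path to an output. ∎

**Blocks and intervals.** Let $N$ be the number of vertices. Each player has budget $2n-1$, and action $s$ bids $s$ on battlefield 1. The actions form $n$ consecutive blocks of two. Write $[s]$ for the block of $s$.

Each vertex $v$ receives a block $\{v^0<v^1\}$ of its owner, in the order of Lemma 3.2. The other blocks are *spacers*. We choose $n=O(N^2)$ so that at least $N+2$ spacers lie before, between and after the vertex blocks of each player.

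Give each vertex $v$ two intervals of the opponent's actions, as follows.

| Edges into $v$ | $I_v$ | $J_v$ |
|---|---|---|
| red from $u$ | $u^1$ and the next spacer | one spacer |
| blue from $w$ | one spacer | $w^0$ |
| both | $u^0$ and the previous spacer | $w^1$ and the next spacer |

For each owner, the intervals $I_v$ can be made disjoint and increasing in $v$. Property (iii) orders those that meet a vertex block, and each gap has enough spacers for the others. The same holds for the intervals $J_v$. Hence each player $i$ has nondecreasing functions $\varphi_i,\psi_i$ on her actions such that, for each of her vertices,
$$
I_v=(\varphi_i(v^0),\varphi_i(v^1)],\qquad J_v=(\psi_i(v^0),\psi_i(v^1)].
$$

**Battlefield payoffs.** Put $\mu=1/(1200n^2)$. When players 1 and 2 choose $s$ and $t$, the payoffs are:

| | Battlefield 1 | Battlefield 2 |
|---|---|---|
| Player 1 | $\mathbf 1\{[t]\le[s]\}+2\mu\mathbf 1\{t\le\varphi_1(s)\}$ | $\mathbf 1\{[t]\ge[s]\}+3\mu\mathbf 1\{t>\psi_1(s)\}$ |
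| Player 2 | $\mathbf 1\{[s]<[t]\}+2\mu\mathbf 1\{s\le\varphi_2(t)\}$ | $\mathbf 1\{[s]>[t]\}+3\mu\mathbf 1\{s>\psi_2(t)\}$ |

The bids on battlefield 2 are $2n-1-s$ and $2n-1-t$. Every indicator is therefore competitively monotone, and every payoff has at most three pieces in both allocations.

*Proof of Theorem 3.1.* Take a $\delta$-NE with $\delta=\mu/(250n^2)$. Let $p_j$ and $p'_j$ be the masses that players 1 and 2 put on block $j$.

Apart from terms in $[0,5\mu]$, the utilities are $1+\mathbf 1\{[s]=[t]\}$ and $1-\mathbf 1\{[s]=[t]\}$. Adding the two equilibrium conditions gives
$$
\max_jp'_j-\min_jp_j\le2(\delta+5\mu)\le12\mu .
$$
Since $\max_jp'_j\ge1/n\ge\min_jp_j$, every block has mass $1/n\pm12n\mu=(1\pm0.01)/n$.

Let $x_v$ be the fraction of the mass of block $v$ that lies on $v^1$. If $\tau$ is the strategy of the opponent of $v$'s owner, the payoff of $v^1$ minus that of $v^0$ is
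$$
\mu\bigl(2\tau(I_v)-3\tau(J_v)\bigr)=\frac{\mu}{n}\,(D_v\pm0.1).
$$
Here we used, for the three rows of the interval table,
$$
2(1+x_u)-3=2x_u-1,\quad 2-3(1-x_w)=3x_w-1,\quad 2(2-x_u)-3(1+x_w)=1-2x_u-3x_w .
$$

If $D_v\ge1/5$, moving the mass of $v^0$ to $v^1$ gains at least $(1-x_v)\cdot\frac{0.99}{n}\cdot\frac{\mu}{10n}$. This gain is at most $\delta$, so $x_v\ge19/20$. The case $D_v\le-1/5$ is symmetric. Thus (1) holds, and Lemma 3.2 solves the Pure-Circuit instance. ∎

## 4 Hardness: three winner-takes-all battlefields

**Theorem 4.1 (Three-battlefield hardness).** *Computing an inverse-polynomial approximate Nash equilibrium is PPAD-complete for contests with three battlefields. This holds even if the values before normalization are $(1+\eta,1,\mu)$ for player 1 and $(1,1,\mu)$ for player 2, where $\eta$ and $\mu$ are inverse-polynomial.*

**Proof overview.** Battlefields 1 and 2 again force the players to spread over blocks. Each player owns a chain of $m$ consecutive blocks. Between two neighboring blocks of the chain, her opponent has an extra action called a *probe*. The probe is profitable unless one of the two blocks raises its bid, at the expense of battlefield 3.

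There are $m-1$ probes, so all blocks but one must raise. Choosing the exempt block fixes $m-1$ bids on battlefield 3 at once. This yields an intermediate *chain game*. The factor $1+\eta$ weights the blocks by their positions, which suffices to encode any bimatrix game.

Fix a $d\times d$ game $(A,B)$ with entries in $[0,1]$. We may assume that $d$ is large, and all asymptotic notation refers to $d\to\infty$. Put
$$
S=6d,\qquad K=d^7,\qquad W=7dSK,\qquad \Lambda=2K+2+8(d-1)^2,
$$
$$
m=1+33(d-1)W,\qquad n=2m,\qquad \eta=K^{-3},\qquad \mu=n^{-3},\qquad \delta=n^{-10}.
$$
Since $n=O(d^3K)$, we have $\eta n^2=o(1)$.

### 4.1 The chain game

Each player has *options* $1,\dots,m$ and *links* $1,\dots,m-1$. Link $e$ joins options $e$ and $e+1$, and has two *heights* $h_e^-,h_e^+\in\{0,\dots,\Lambda\}$. It is *static* if they are equal.

Under option $j$, link $e$ is *passed* if $e<j$. Its height $h_e(j)$ is $h_e^+$ if it is passed and $h_e^-$ otherwise. Using primes for player 2, the payoffs are
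$$
\tilde A(j,j')=\sum_{e,e'}\bigl(1+\eta(e-e')\bigr)\mathbf 1\{h_e(j)>h'_{e'}(j')\},\qquad
\tilde B(j,j')=-\sum_{e,e'}\mathbf 1\{h_e(j)>h'_{e'}(j')\}.
$$
All coefficients $1+\eta(e-e')$ lie in $[0.9,1.1]$.

**Lemma 4.2 (Source-payoff embedding).** *The heights can be chosen in polynomial time so that each player has a static link at every height $0,\dots,\Lambda$, and every $1$-WSNE of the chain game yields a $1/d$-NE of $(A,B)$.*

*Proof.* Let $\bar A=\lfloor SA\rfloor$ and $\bar B=\lfloor SB\rfloor$, entrywise. For both players, source action $a$ is represented by the *anchor* $j_a=1+33(a-1)W$. The links between $j_a$ and $j_{a+1}$ form *segment* $a$. In order, it has $16W$ *descending* links, $W$ *middle* links and $16W$ *ascending* links. Descending and ascending links are called *tuning* links.

Player 1's tuning links use heights in $\{1,\dots,K+1\}$, and player 2's use heights in $\{K+2,\dots,2K+2\}$. The larger heights are split into $2(d-1)^2$ *zones* of four consecutive heights. Each player makes $\Lambda$ middle links of segment 1 static, one at each positive height. Middle links that receive no other role are static at height $0$.

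*Mixed differences.* For a matrix $X$, write $\nabla X_{ab}=X_{a+1,b+1}-X_{a+1,b}-X_{a,b+1}+X_{ab}$. In a zone $\{h,\dots,h+3\}$, we use three kinds of links:

- a *positive* link of player 1 has $(h^-,h^+)=(h,h+2)$;
- a *negative* link of player 1 has $(h^-,h^+)=(h+2,h)$;
- a link of player 2 has $(h^-,h^+)=(h+3,h+1)$.

For a positive link $e$ and a link $e'$ in the same zone, the indicator in the payoffs is $1$ exactly when both are passed. For a negative link, it is $1$ exactly when $e'$ is passed and $e$ is not.

Give two zones to each pair $(a,b)\in\{1,\dots,d-1\}^2$. Fill them with middle links from segment $a$ of player 1 and segment $b$ of player 2. Let
$$
t=-\nabla\bar B_{ab},\qquad t'=\nabla\bar A_{ab}+\nabla\bar B_{ab},\qquad\text{so that } |t|\le2S,\ |t'|\le4S.
$$

- The first zone contains one link of player 2 and $|t|$ links of player 1, with the sign of $t$.
- If $t'\ne0$, the second zone contains $K$ links of player 2 and two runs of $K$ consecutive links of player 1. One run is negative. The other is its translate by $t'K$ and is positive.

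Each pair occupies at most $6SK$ consecutive middle links of each player. Since $6dSK+\Lambda<W$, everything fits, and some links remain at height $0$.

Only terms whose two links belong to one zone depend on both options. The second zone contributes $0$ to the mixed difference of $\tilde B$, and $\eta K^2\cdot t'K=t'$ to that of $\tilde A$. Restricted to anchors, the payoffs therefore satisfy
$$
\nabla\tilde B=\nabla\bar B,\qquad \nabla\tilde A=\nabla\bar A+O(S\eta m). \tag{2}
$$

*Tuning.* We treat player 1. Write
$$
\tilde A(j,j')=G(j,j')+\alpha(j)+\alpha'(j'),
$$
where $G$ collects the terms with no tuning link and $\alpha$ collects those with a tuning link of player 1. The remaining terms depend only on $j'$.

Passing a middle link leaves $\alpha$ unchanged. It changes $G$ by at most $3K$, since at most $2K+4$ opposing links have heights in any zone.

Passing a tuning link changes only $\alpha$. The opponent has exactly one link at each height in its range, and that link is static. By choosing the two heights of the tuning link, we can therefore make the change equal to any prescribed number in $[-0.9K,0.9K]$, up to error $1$.

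Define a target $\alpha^*$ by $\alpha^*(j_a)=\bar A_{a1}-G(j_a,j_1)$ at anchors. Between anchors, let it fall by $K/2$ across each descending link, stay constant across middle links, and vary linearly across ascending links. Its values at consecutive anchors differ by at most $S+3KW\le4KW$, and each descent totals $8KW$. So it rises by an amount in $[K/4,3K/4]$ across each ascending link. Choosing heights one link at a time, we keep $\alpha(j)-\alpha(1)$ within $1$ of $\alpha^*(j)-\alpha^*(1)$ for all $j$.

Player 2 is tuned in the same way, using $\tilde B$ and the first row of $\bar B$. Neither player's tuning affects the other's incentives.

*Consequences.* Fix any $j'$ and a non-anchor option $j$ between $j_a$ and $j_{a+1}$.

- If only descending links separate $j$ from $j_a$, then $j$ is worse than $j_a$ by at least $K/2-2$.
- If only ascending links separate $j$ from $j_{a+1}$, then $j$ is worse than $j_{a+1}$ by at least $K/4-2$.
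- Otherwise, $j$ is worse than $j_a$ by at least $8KW-3KW-2$.

The same holds for player 2, so a $1$-WSNE uses only anchors.

By tuning, $\tilde A(j_a,j_1)-\bar A_{a1}$ is within $1$ of a constant. Summing (2) gives $\tilde A(j_a,j_b)=\bar A_{ab}+\beta_b\pm2$, with $\beta_b$ independent of $a$. The symmetric statement holds for $\tilde B$. A $1$-WSNE is therefore a $5$-WSNE of $(\bar A,\bar B)$, and hence a $6/S$-WSNE of $(A,B)$. ∎

### 4.2 The Blotto instance

We specify each strength function by a list of *levels*. Each level has a cost and a strength, and a bid reaches the most expensive level that it can pay for. Put $T=2\Lambda+2$ and $D=4T$. Both budgets equal $(n-1)D+T$.

**Battlefield 3.** Each player has levels $h=0,\dots,\Lambda+1$, again called heights. Height $h$ costs $h$. Its strength is $2h$ for player 1 and $2h+1$ for player 2. Thus player 1 wins exactly when her height is strictly larger. We call $\Lambda+1$ the *top*.

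**Battlefields 1 and 2.** For every *block* $j=1,\dots,n$, each player has a *block level* of index $j$ on both battlefields:

| | Cost | Strength for player 1 | Strength for player 2 |
|---|---|---|---|
| Battlefield 1 | $(j-1)D$ | $8j+4$ | $8j$ |
| Battlefield 2 | $(n-j)D$ | $-8j+4$ | $-8j$ |

Player 1's chain occupies blocks $1,\dots,m$, and player 2's occupies blocks $m+1,\dots,n$. We identify options with these blocks, so that link $e$ joins blocks $e$ and $e+1$.

Fix a link $e$ and a battlefield $f\in\{1,2\}$. Exactly one block level of the link's owner lies between her opponent's block levels $e$ and $e+1$. Call its index $b_f(e)$. Explicitly, $(b_1(e),b_2(e))$ is $(e,e+1)$ for a link of player 1 and $(e+1,e)$ for a link of player 2. If this level has strength $s$, add two levels on battlefield $f$.

- The opponent gets a *probe level* of strength $s+1$ and index $e+\frac12$. Its cost is the average of the costs of her block levels $e$ and $e+1$.
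- The owner gets a *raised level* of strength $s+2$ and index $b_f(e)$. It costs $T-h$ more than her block level $b_f(e)$. Here $h=h_e^+$ if $b_f(e)=e$, and $h=h_e^-$ otherwise.

Costs increase with strength, and each player has a level of cost zero on each battlefield. On battlefields 1 and 2, player 1's strengths are $1,4,6$ modulo $8$ and player 2's are $0,2,5$, so there are no ties. This defines a contest of polynomial size. Its values are those in Theorem 4.1.

**Types of actions.** Suppose an allocation reaches indices $a$ and $b$ on battlefields 1 and 2. It spends at least $(n-1+a-b)D$ there, so $a\le b$. There are four types.

- *Regular:* $a=b$ is an integer. Two raised levels are unaffordable together, since each surcharge exceeds $T/2$. The action is thus either the *base* action of block $a$ or one of the two *raised* actions of a link.
- *Probe:* $a=b=e+\frac12$.
- *Shaded:* $a<b$ and $\lceil a\rceil=\lfloor b\rfloor$. This is the base action of a block in the opponent's chain, with one or both levels lowered to the adjacent probe level.
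- *Wasteful:* $\lceil a\rceil<\lfloor b\rfloor$.

The *cap* of an action is the greatest height affordable with its levels on battlefields 1 and 2. The cap of a raised action is the number $h$ in its definition. Base, probe and shaded actions have the top as their cap. When we name an action as a deviation, we mean that it is played at its cap.

For an option $j$, *pattern $j$* consists of the base action of block $j$ and one raised action for each link $e$ of that chain. The raised action is in block $e$ if $e<j$, and in block $e+1$ otherwise. The pattern has one action in every block of the chain, and the raised action of link $e$ has cap $h_e(j)$.

### 4.3 Structure of approximate equilibria

Fix a $\delta$-WSNE of the contest, before normalization.

**Lemma 4.3 (Blocks).** *Each player puts mass at least $1/(2n)$ on the regular actions of every block. No wasteful action is played.*

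*Proof.* A player's *score* is the expected number of battlefields among 1 and 2 that she wins. The two scores sum to $2$. No deviation increases a score by more than $\gamma=\eta+\mu+\delta$, and $\gamma n^2=o(1)$. Put $V_1=1+1/n$ and $V_2=1-1/n$.

A *test* is the uniform distribution on $n$ regular actions, one from each block, that include at least one raised action of each of the player's links. Against a test, an action of player $i$ with indices $(a,b)$ scores
$$
V_i+\frac{\lceil a\rceil-\lfloor b\rfloor-\nu}{n}. \tag{3}
$$
Here $\nu$ counts the raised actions of the test whose raised level lies directly above a probe level used by the action. A probe has $\lceil a\rceil-\lfloor b\rfloor=1$ and $\nu\ge1$. All other actions have $\lceil a\rceil\le\lfloor b\rfloor$. So (3) is at most $V_i$, and every test guarantees its own player her value $V_1$ or $V_2$.

The two best-response scores against the equilibrium sum to at most $2+2\gamma$. It follows that no action of player $i$ scores more than $V_i+2\gamma$ against her opponent's equilibrium strategy.

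For a link $e$, take pattern $e$, replace its base action by the raised action of $e$ in block $e$, and add the base actions outside the chain. This test contains both raised actions of $e$. Against it, (3) is at most $V_i-1/n$ for every action that is wasteful or uses a probe level of $e$. Hence

$$
\text{the opponent puts mass at most $2n\gamma$ on these actions.} \tag{4}
$$

The base action of any block $j$ belongs to some test. The $n$ actions of that test score at least $V_i$ on average and at most $V_i+2\gamma$ individually. So this base action scores $V_i\pm2n\gamma$.

Against a regular action of block $j$, this base action wins both of battlefields 1 and 2 if it belongs to player 1, and neither if it belongs to player 2. Against any other action, it wins exactly one, unless that action is wasteful or uses a level of index $j\pm\frac12$. By (4), these exceptions have mass at most $4n\gamma$. The opponent's regular mass in block $j$ is therefore $1/n\pm6n\gamma\ge1/(2n)$.

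Finally, replace a wasteful action by the base action of block $\lceil a\rceil$. On battlefield 2, this overtakes all regular actions of an opposing block and gains at least $1/(2n)$. On battlefield 1, it loses only against one probe level, which costs $O(n\gamma)$ by (4). It loses nothing on battlefield 3. The net gain exceeds $\delta$. ∎

For a block $j$ in a player's own chain, let $p_j$ be her regular mass there. For her link $e$, let $\rho_e^+$ and $\rho_e^-$ be the fractions of $p_e$ and $p_{e+1}$, respectively, placed on the raised actions of $e$.

We will twice use the following observation.

> $(\star)$ If the raised action of $e$ on battlefield $f$ has mass greater than $\delta$, then no played shaded action uses the probe level of $e$ on $f$.

Indeed, the base action of the shaded action's block would be better by more than $\delta$.

**Lemma 4.4 (Links).**

*(a) For a link of player 1, $p_{e+1}=p_e\pm\delta$. For a link of player 2, $(1+\eta)p_{e+1}=p_e\pm\delta$.*

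*(b) Every played action reaches its cap.*

*(c) For every link, $\rho_e^++\rho_e^-=1\pm4n\delta$.*

*Proof.* Fix a link $e$, and let $v\in\{1,1+\eta\}$ be the opponent's value for battlefield 1. Put $P_f=p_{b_f(e)}$, and let $r_f$ be the mass of the raised action of $e$ on battlefield $f$. Between the opponent's block levels $e$ and $e+1$, the owner has only block level $b_f(e)$ and its raised level. Only regular actions use these levels in the equilibrium.

The opponent has no raised levels in blocks $e$ and $e+1$. By Lemma 4.3, her base actions in both blocks are therefore $\delta$-optimal. Their payoffs differ by $vP_1-P_2$, which proves (a).

The payoff of her probe, minus that of her base action in block $e+1$, is
$$
(P_2-r_2)-vr_1=P_2\,(1-\rho_e^+-\rho_e^-)\pm\delta. \tag{5}
$$
This is at most $\delta$, so $\rho_e^++\rho_e^-\ge1-4n\delta$. In particular, $r_1+r_2\ge1/(4n)$.

By Lemma 4.2, each player therefore has mass at least $1/(4n)$ on actions with any given cap in $\{0,\dots,\Lambda\}$. The base actions outside her chain give the same bound for the top.

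To prove (b), consider the claim that each played action of player $i$ with cap at least $h$ reaches height at least $h$. It is trivial for $h=0$.

- If it holds for player 2 and $h-1$, she has mass at least $1/(4n)$ at height exactly $h-1$. An action of player 1 that violates the claim for $h$ would gain at least $\mu/(4n)>\delta$ by moving to its cap.
- If it holds for player 1 and $h$, she has mass at least $1/(4n)$ at height exactly $h$. The same argument proves the claim for player 2 and $h$.

Induction gives (b). It also shows that each player has mass at least $1/(4n)$ at every height.

For the upper bound in (c), choose $f$ with $r_f\ge1/(8n)$. Compared with the base action of its block, this played raised action loses at least $\mu/(4n)>\delta$ on battlefield 3. It must therefore gain on battlefield $f$, so the opponent uses the probe level of $e$ there. By $(\star)$, she plays the probe itself. Then (5) is at least $-\delta$, and $\rho_e^++\rho_e^-\le1+4n\delta$. ∎

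### 4.4 Decoding the source equilibrium

**Proposition 4.5 (Equilibrium transfer).** *A $1$-WSNE of the chain game can be computed from any $\delta$-WSNE of the contest.*

*Proof.* Number the blocks of each chain $1,\dots,m$. Let $\phi_j=1-\rho_j^+-\rho_{j-1}^-$ be the fraction of $p_j$ on the base action, where $\rho_m^+=\rho_0^-=0$. Summing Lemma 4.4(c) gives
$$
\sum_{j\le e}\phi_j=\rho_e^-\pm2n^2\delta,\qquad
\sum_{j>e}\phi_j=\rho_e^+\pm2n^2\delta,\qquad
\sum_j\phi_j=1\pm2n^2\delta. \tag{6}
$$
Call option $j$ *heavy* if $\phi_j\ge n^3\delta$. Restrict $\phi$ to heavy options and normalize it. This gives distributions $\pi$ and $\pi'$ for the two players, each within $O(n^4\delta)$ of her $\phi$ in $\ell_1$. We show that $(\pi,\pi')$ is a $1$-WSNE.

*Heavy options are nearly optimal on battlefield 3.* Give block $i$ weight $\omega_i=(1+\eta)^i$ for player 1 and $\omega_i=1$ for player 2. All weights lie in $[1,2]$. Let $\Phi(j)$ be the weighted sum, over the actions of pattern $j$, of their probabilities of winning battlefield 3.

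Let $z_e$ be the opponent's mass on the probe of link $e$. Let $z_e^f\ge z_e$ be her total mass on its probe level on battlefield $f$. Relative to the base action, the raised action of $e$ on battlefield $f$ has weighted gain $\omega_{e+1}z_e^f$ there. For player 1 and $f=1$, this uses $(1+\eta)\omega_e=\omega_{e+1}$. The weighted total payoff of pattern $j$ is thus
$$
C+\sum_e\omega_{e+1}z_e^{f(e,j)}+\mu\Phi(j),
$$
where $C$ is independent of $j$, and $f(e,j)$ is the battlefield on which the pattern raises link $e$.

If $j$ is heavy, (6) shows that every action of pattern $j$ has mass greater than $\delta$. These actions are therefore $\delta$-optimal, and $(\star)$ gives $z_e^{f(e,j)}=z_e$ for every link. Comparing block by block with any other pattern yields
$$
\Phi(j)\ge\max_l\Phi(l)-2m\delta/\mu. \tag{7}
$$

*The function $\Phi$ reproduces the chain payoffs.* By Lemma 4.4(b), the only played actions below the top are raised actions. By Lemma 4.4(a) and (6), a raised action of player 2 in block $i'$ has mass
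$$
p'_1(1+\eta)^{1-i'}\Pr_{j'\sim\pi'}[\text{pattern $j'$ contains it}]+O(n^4\delta).
$$
For player 1, it follows that
$$
\Phi(j)=(1+\eta)\,p'_1\;\mathbb E_{j'\sim\pi'}\Bigl[\sum_{i}\sum_{i'\ne j'}(1+\eta)^{i-i'}\chi_{ii'}\Bigr]+O(n^6\delta).
$$
Here $\chi_{ii'}$ indicates that the action of pattern $j$ in block $i$ has a larger cap than the action of pattern $j'$ in block $i'$.

The terms with $i=j$ sum to $m-1+O(\eta m^2)$. Each other term corresponds to a pair of links $(e,e')$ with $i-i'=e-e'\pm1$. Since $\eta m^2\le1$, its coefficient is $1+\eta(e-e')+O(\eta)$. The bracket therefore equals $\tilde A(j,j')+m-1+O(\eta m^2)$.

For player 2, the base action of a pattern always wins battlefield 3, and player 1's chain blocks all have mass $p_1\pm n\delta$. Her function is thus
$$
\Phi(j')=1+p_1\,\mathbb E_{j\sim\pi}\bigl[(m-1)^2+\tilde B(j,j')\bigr]+O(n^6\delta).
$$

Both $p_1$ and $p'_1$ are at least $1/(2n)$. By (7), every heavy option is within
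$$
O(n^2\delta/\mu+n^7\delta+\eta m^2)=o(1)
$$
of a best response in the chain game. ∎

*Proof of Theorem 4.1.* The contest is a bimatrix game of polynomial size. By Theorem 2.1(b), a $(\delta/3)^2/8$-NE of its normalization yields a $\delta$-WSNE of the unnormalized contest. Proposition 4.5 and Lemma 4.2 turn this into a $1/d$-NE of $(A,B)$. Theorem 2.1(a) completes the proof. ∎

## 5 Efficient computation with a two-piece battlefield

In this section, $m$ and $n$ denote the dimensions of a bimatrix game.

**Theorem 5.1 (Games with one descent).** *Let $(A,B)$ be a rational $m\times n$ game in which each column of $A$ and each row of $B$ has at most one descent. With the perturbation and starting label specified below, the Lemke–Howson algorithm finds an exact Nash equilibrium in at most $4mn(m+n)+1$ pivots.*

**Proof overview.** We subtract consecutive best-response equations. Each resulting equation needs a basic variable of its own, which leaves only one spare basic variable per player. The positions of the spare variables almost determine the state of the algorithm.

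**The algorithm.** Add a constant to make all payoffs positive. Consider the systems
$$
Ay+r=b,\qquad B^{\top}x+s=b',\qquad x,y,r,s\ge0, \tag{8}
$$
where
$$
b_i=1+\sum_{l=i}^m\epsilon^l,\qquad b'_j=1+\sum_{l=j}^n\epsilon^l,
$$
and $\epsilon>0$ is a formal infinitesimal. The perturbation matrices are invertible, so both systems are nondegenerate. Each pivot takes polynomial time, by lexicographic comparison.

Row label $i$ has the two variables $x_i,r_i$, and column label $j$ has the two variables $y_j,s_j$. Start with all slack variables basic, and let $x_m$ enter. Whenever a variable leaves, the other variable of its label enters. Stop when $x_m$ or $r_m$ leaves.

The standard analysis [LH64, vS02] shows that no pair of bases repeats. The final pair is complementary and differs from the initial pair. In each intermediate pair, both variables of row label $m$ are basic, one *missing* label has no basic variable, and every other label has exactly one.

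**Homes of variables.** Subtracting consecutive equations of the first system gives
$$
r_i-r_{i+1}+\sum_j(A_{ij}-A_{i+1,j})\,y_j=\epsilon^i,\qquad 1\le i<m. \tag{9}
$$
By hypothesis, every variable has a positive coefficient in at most one of these equations. Call that equation its *home*. Variables with no positive coefficient, including $r_m$, share a special home $*$. Define homes in the second system in the same way, with special home $*'$.

**Lemma 5.2 (One spare variable).** *In a feasible basis of either system, each ordinary home contains a basic variable. Beyond these, there is exactly one further basic variable.*

*Proof.* Each equation (9) has a positive right-hand side. Some variable with a positive coefficient in it must be positive, and hence basic. There are $m-1$ ordinary homes and $m$ basic variables. The second system is symmetric. ∎

Call the home of the further variable the *spare home*. It is either an ordinary home with two basic variables or the special home with one. Initially, the spare homes are $*$ and $*'$.

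*Proof of Theorem 5.1.* Form a multigraph whose vertices are the $m+n$ homes. Each label is an edge joining the homes of its two variables. Sending a label to the home of its slack variable is a bijection from edges to vertices, and each edge is incident to its image. Every component thus has as many edges as vertices, so it contains exactly one cycle.

Let $U$ be the union of the components containing $*$ and $*'$. We claim that the spare homes, and the homes of all entering and leaving variables, stay in $U$.

This holds initially, since row label $m$ is incident to $*$. Suppose a variable with home $v\in U$ enters a system whose spare home is $w\in U$. By Lemma 5.2, the leaving variable has home $v$ or $w$, and the new spare home is also $v$ or $w$. The next entering variable lies at the other end of the leaving variable's edge. This proves the claim. Variables with homes outside $U$ never enter or leave.

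Now fix the missing label and the two spare homes. There are at most $mn(m+n)$ choices. They determine the number of basic variables at every home. In an intermediate pair of bases with these data, direct every edge with exactly one basic variable toward that variable's home.

Two such pairs have the same in-degrees. The edges on which they differ therefore form a union of cycles, all contained in $U$. Since $U$ has at most two cycles, at most four pairs share these data. No pair repeats, which gives the pivot bound.

Finally, set $\epsilon=0$ in the last pair of bases. This gives a complementary solution of (8) with right-hand sides equal to one. If $y=0$, all $r_i$ are positive and hence basic, and complementarity forces the initial pair of bases. Thus $y\ne0$, and likewise $x\ne0$. Normalizing $x$ and $y$ gives an exact Nash equilibrium. ∎

*Proof of Theorem 1.1.* Suppose $q_2\le2$ and $q_3=1$. A game with one battlefield is trivial. Otherwise, a player's bids on battlefields $3,\dots,k$ do not affect her own payoff, and moving them to battlefield 1 cannot hurt her. An equilibrium of the game restricted to the first two battlefields is therefore an equilibrium of the whole game.

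Order each player's remaining actions by her bid on battlefield 1. Against a fixed opposing action, her payoff from battlefield 1 is nondecreasing, and her payoff from battlefield 2 changes at most once. Their sum has at most one descent, so Theorem 5.1 applies.

In every other case, $q_2\ge3$ or $q_3\ge2$. The class then contains the games of Theorem 3.1 or those of Theorem 4.1. ∎

## 6 Conclusions and discussion

For two players and monotone piecewise-constant payoffs, the boundary of tractability is now exact. Hardness requires either two battlefields with at least three pieces each or three battlefields with at least two pieces each, and either condition suffices. In contests, three battlefields and a disagreement about the value of one of them are already enough.

Our hard contests use nonlinear strength functions, and we leave two questions open for games in which bids are compared directly. First, does a disagreement on a single battlefield suffice for hardness in the discrete model of [BG26c]? Second, what is the complexity of the continuous two-player game with player-specific values? For common values, that game has a fully polynomial-time approximation scheme [BG26b].
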